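\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{movingspheres}{The Moving Spheres Lemma}
\newtheorem*{againmain}{Theorem \ref*{thm:main}}
\newtheorem*{againgroups}{Corollary \ref*{cor:groups}}
\newtheorem*{againdsc}{Theorem \ref*{thm:dsc}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\N}{\mathbb{N}}

\title{Distinguishing infinite groups and graphs by a walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of vertices of a graph is {\em distinguishing} if the identity is the only automorphism that maps it onto itself. A graph is {\em primitive} if its automorphism group is primitive on the vertices.

Smith, Tucker and Watkins showed that connected, countable, primitive graphs of infinite diameter have distinguishing sets. We prove this by writing such a set down: follow a walk that visits every vertex infinitely often, and at time $n$ take the whole sphere of radius $n^2$ about the current vertex. The verification rests on a single use of the triangle inequality, which we call the Moving Spheres Lemma. Altered at no more than one vertex, the same set also proves their Distinct Spheres Lemma in full.
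\end{abstract}

\maketitle

\section{Introduction}

Let $G\leq\sym(V)$. A coloring of $V$ is {\em distinguishing} if the identity is the only element of $G$ that preserves it, and the smallest number of colors in such a coloring is the {\em distinguishing number} of $G$. Two colors suffice precisely when some subset of $V$ has trivial setwise stabilizer; we call such a subset {\em distinguishing} as well. A transitive group is {\em primitive} if it preserves no equivalence relation other than equality and the universal relation. These terms are applied to a graph $\Gamma$ through the action of $\aut(\Gamma)$ on the vertex set $V\Gamma$. By {\em denumerable} we mean countably infinite.

\medskip

The distinguishing number was named by Albertson and Collins \cite{AC}. Seress \cite{Seress} showed that it equals $2$ for the finite primitive groups of degree greater than $32$ that do not contain the alternating group. The subject of this article is the following infinite counterpart, which is the main theorem of Smith, Tucker and Watkins \cite{STW}.

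\begin{thm}\label{thm:main}
If $\Gamma$ is a connected, denumerable, primitive graph of infinite diameter, then the distinguishing number of $\Gamma$ is $2$.
\end{thm}

Vertices of infinite valence are allowed. As observed in \cite{STW}, the theorem covers all infinite, connected, locally finite primitive graphs, and it has consequences for permutation groups. An {\em orbital graph} of $G\leq\sym(V)$ is a graph on $V$ whose edge set is a single $G$-orbit of $2$-subsets, and a {\em suborbit} is an orbit of the stabilizer of a point.

\begin{cor}\label{cor:groups}
Let $G$ be a primitive group on an infinite set $V$. Suppose either that $V$ is denumerable and some orbital graph has infinite diameter, or that every suborbit is finite. Then the distinguishing number of $G$ is $2$.
\end{cor}

In \cite{STW}, Theorem~\ref{thm:main} is deduced from a general criterion. Write $S(\gamma,r)$ for the sphere of radius $r$ about $\gamma$. The {\bf Distinct Spheres Condition}, or {\bf DSC}, holds at a vertex $\alpha$ if any two distinct vertices $\gamma,\delta$ equidistant from $\alpha$ satisfy $S(\gamma,r)\neq S(\delta,r)$ for infinitely many $r$. The criterion is known as the Distinct Spheres Lemma.

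\begin{thm}\label{thm:dsc}
A connected denumerable graph in which the DSC holds at some vertex has a distinguishing set.
\end{thm}

The shortest earlier route to Theorem~\ref{thm:main} that we know of uses the proof of this criterion by Imrich, Lehner and Smith \cite[Theorem 3]{ILS}. That proof streamlines the original one and follows the same plan. One enumerates the pairs of vertices equidistant from a root, selects for each pair a vertex at different distances from its two members, spaces these selections so that they lie on different spheres about the root, and adds a marker that forces the root to be fixed. For locally finite graphs there are also probabilistic proofs (see \cite[Theorem 6.6]{Lehner} and \cite[Section 3]{ILS}).

Our proof of Theorem~\ref{thm:main} needs no pairs, no selected vertices, no root and no marker. The distinguishing set is given by the formula (\ref{eq:Y}) below, which is the same for every graph, and one inequality shows that it works. Unlike \cite{ILS}, we make no claim that the set is sparse.

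Some ingredients are not new. That a sphere in a primitive graph of infinite diameter determines its center is \cite[Lemma 8]{STW}, and we include its two-sentence argument. For locally finite graphs, it is known that a random coloring almost surely forces every vertex to share a ball with its image \cite[Lemma 5]{ILS}; see also \cite{Lehner}. Our set does the corresponding job deterministically and without local finiteness. Whole concentric spheres have been colored before in order to mark their center \cite{CIL, ABN}. What we have not seen elsewhere is the use of spheres whose center travels through the entire graph.

\medskip

The paper is arranged as follows. Section 2 defines the set and proves the inequality. Section 3 proves Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}. The remaining sections are not needed for these results. In Section 4 we obtain Theorem~\ref{thm:dsc} by altering the set at no more than one vertex, and we treat graphs of connectivity $1$ and Cartesian products. Section 5 shows that the alteration is sometimes needed.

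\section{A very short lemma}

Throughout, $\Gamma$ is a connected denumerable simple graph with distance function $d$, and $\N=\{1,2,\ldots\}$. Automorphisms act on the right, so that $S(\gamma,r)^g=S(\gamma^g,r)$.

Fix a walk $\omega_1,\omega_2,\ldots$ that visits every vertex infinitely often. (List the vertices so that each occurs infinitely often, and join consecutive entries by paths.) Put
\begin{equation}\label{eq:Y}
Y=\bigcup_{n\in\N}S(\omega_n,n^2).
\end{equation}
The radii grow much faster than the centers move, and this has the following effect.

\begin{movingspheres}
If $d(\omega_n,\delta)<n$, then $Y\cap S(\delta,n^2)\subseteq S(\omega_n,n^2)$.
\end{movingspheres}

\begin{proof}
Suppose that $S(\delta,n^2)$ meets $S(\omega_m,m^2)$. Since $d(\omega_m,\omega_n)\leq|m-n|$, the triangle inequality gives
\[
|m-n|\,m+|m-n|\,n=|m^2-n^2|\leq d(\omega_m,\delta)<|m-n|+n,
\]
which is possible only if $m=n$.
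\end{proof}

\section{Distinguishing primitive graphs and groups}

\begin{againmain}
If $\Gamma$ is a connected, denumerable, primitive graph of infinite diameter, then the distinguishing number of $\Gamma$ is $2$.
\end{againmain}

\begin{proof}
Let $g\in\aut(\Gamma)$ satisfy $Y^g=Y$, and let $\gamma$ be any vertex. Take $n>d(\gamma,\gamma^g)=d(\gamma,\gamma^{g^{-1}})$ with $\omega_n=\gamma$, and write $S=S(\gamma,n^2)\subseteq Y$. The sphere $S^g=S(\gamma^g,n^2)$ lies in $Y$, so $S^g\subseteq S$ by the Moving Spheres Lemma. The same holds for $g^{-1}$, and hence
\begin{equation}\label{eq:same}
S(\gamma^g,n^2)=S(\gamma,n^2).
\end{equation}

Having the same sphere of radius $n^2$ is an $\aut(\Gamma)$-invariant equivalence relation on $V\Gamma$. Two vertices at distance $n^2$ are not related, and such vertices exist because the diameter is infinite; so by primitivity the relation is equality. Thus $\gamma^g=\gamma$, and $Y$ is distinguishing. One color is not enough, since $\aut(\Gamma)$ is transitive.
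\end{proof}

\begin{rem}\label{rem:general}
Neither primitivity nor infinite diameter was used in deriving (\ref{eq:same}). So $Y$ is distinguishing whenever $S(\gamma,r)\neq S(\delta,r)$ for all distinct $\gamma,\delta\in V\Gamma$ and all $r\in\N$.
\end{rem}

The passage from graphs to groups is as in \cite{STW}.

\begin{againgroups}
Let $G$ be a primitive group on an infinite set $V$. Suppose either that $V$ is denumerable and some orbital graph has infinite diameter, or that every suborbit is finite. Then the distinguishing number of $G$ is $2$.
\end{againgroups}

\begin{proof}
Every orbital graph $\Gamma$ is connected, because its components form a $G$-invariant partition, and is primitive, because $G\leq\aut(\Gamma)$. The neighbors of a vertex form at most two suborbits. So in the second case all balls of $\Gamma$ are finite, which makes $V$ denumerable and the diameter infinite. In both cases Theorem~\ref{thm:main} applies to some orbital graph, and a distinguishing set for that graph is distinguishing for the nontrivial group $G$.
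\end{proof}

\section{Other uses of the Moving Spheres Lemma}

We need a standard observation. Suppose that $S(\gamma,r)=S(\delta,r)=S$, and let $\beta$ be at distance at least $r$ from both $\gamma$ and $\delta$. A shortest path to $\beta$ from either of these vertices passes through $S$, so
\begin{equation}\label{eq:far}
d(\gamma,\beta)=r+d(S,\beta)=d(\delta,\beta).
\end{equation}
In particular, $S(\gamma,m)=S(\delta,m)$ for all $m\geq r+d(\gamma,\delta)$.

\begin{againdsc}
A connected denumerable graph in which the DSC holds at some vertex has a distinguishing set.
\end{againdsc}

\begin{proof}
Let the DSC hold at $\alpha$. We show that one of $Y^+=Y\cup\{\alpha\}$ and $Y^-=Y\setminus\{\alpha\}$ is distinguishing. The stabilizers of both sets lie in the group $H$ of automorphisms $g$ for which $Y^g$ and $Y$ differ in only finitely many vertices.

For $g\in H$ and $\gamma\in V\Gamma$, the derivation of (\ref{eq:same}) remains valid, provided $n$ is so large that $S(\gamma,n^2)$ avoids the finitely many vertices of $Y$ that $g$ or $g^{-1}$ carries out of $Y$. By the observation above, $\gamma$ and $\gamma^g$ then have the same spheres of all large radii. So, by the DSC,
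\begin{equation}\label{eq:H}
g\in H\ \text{ and }\ d(\alpha,\gamma^g)=d(\alpha,\gamma)\quad\text{imply}\quad\gamma^g=\gamma.
\end{equation}
In particular, every non-identity element of $H$ moves $\alpha$.

Suppose that $g\neq1$ stabilizes $Y^+$ and $h\neq1$ stabilizes $Y^-$, and put $k=gh$. Since $g$ and $h$ move $\alpha$, we have $\alpha^g\in Y^-$ and $\alpha^{h^{-1}}\notin Y^+$. Hence $\alpha^k\in Y^-$ and $\alpha^{k^{-1}}\notin Y^+$, so $\alpha^k$ and $\alpha^{k^{-1}}$ are distinct. But they are equidistant from $\alpha$, and $k^2\in H$ maps the second to the first. This contradicts (\ref{eq:H}).
\end{proof}

For the other two families treated in \cite[Section 4]{STW}, the set $Y$ needs no alteration. The verifications below are adapted from that paper. Recall that the {\em Cartesian product} of connected graphs $\Lambda$ and $\Theta$ has vertex set $V\Lambda\times V\Theta$, and that its distance is the sum of the distances in the two coordinates.

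\begin{cor}
The set $Y$ is distinguishing in each of the following cases:
\begin{enumerate}
\item[(i)] every vertex of $\Gamma$ is a cut vertex, as happens when $\Gamma$ is vertex-transitive of connectivity $1$;
\item[(ii)] $\Gamma$ is the Cartesian product of connected denumerable graphs $\Lambda$ and $\Theta$, both of infinite diameter.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\gamma\neq\delta$ and $r\in\N$. By Remark~\ref{rem:general}, it is enough to show that $S(\gamma,r)\neq S(\delta,r)$.

(i) Each vertex $\beta\neq\gamma$ separates one of its neighbors from $\gamma$, and that neighbor is farther from $\gamma$ than $\beta$ is. Starting at $\delta$ and taking $r$ such steps, we reach a vertex at distance $d(\gamma,\delta)+r$ from $\gamma$. It lies in $S(\delta,r)$ but not in $S(\gamma,r)$.

(ii) Write $\gamma=(\lambda,\theta)$ and $\delta=(\lambda',\theta')$. By symmetry we may assume that $t=d_\Theta(\theta,\theta')>0$. Take $\mu\in V\Lambda$ at distance at least $r$ from both $\lambda$ and $\lambda'$. If the two spheres were equal, then (\ref{eq:far}), applied to $(\mu,\theta)$ and to $(\mu,\theta')$, would show that $d_\Lambda(\lambda,\mu)-d_\Lambda(\lambda',\mu)$ equals both $t$ and $-t$.
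\end{proof}

\section{A small cautionary example}

The DSC alone does not make $Y$ itself distinguishing. Let $\Gamma$ consist of a ray $\beta_0,\beta_1,\ldots$ and two further vertices $\alpha,\alpha'$ that form a triangle with $\beta_0$. The only two distinct vertices equidistant from $\alpha$ are $\alpha'$ and $\beta_0$. For $r\geq2$ their spheres of radius $r$ are $\{\beta_{r-1}\}$ and $\{\beta_r\}$, so the DSC holds at $\alpha$.

The automorphism that transposes $\alpha$ and $\alpha'$ stabilizes $S(\beta_0,1)$ and every sphere of radius at least $2$. It therefore stabilizes $Y$ whenever the walk begins at $\beta_0$. Changing the color of $\alpha$, as in the proof of Theorem~\ref{thm:dsc}, removes this symmetry.

\end{document}
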